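# Asymptotically Honest Confidence Regions with Predetermined Regressors by Sequential Desparsification

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we study inference on a linear combination of the coefficients of a sparse high-dimensional regression whose regressors are only predetermined. We desparsify an initial estimator with a sequence of signs, chosen one observation at a time, in place of an approximate inverse of the Gram matrix. The resulting intervals are asymptotically honest without stationarity, mixing or sparsity of the inverse covariance matrix. Starting from the Lasso, with subgaussian errors, they require only the usual restricted eigenvalue condition and $s_0\log p=o(\sqrt n)$. Starting from best subset regression they require no restricted eigenvalue, and unit roots and unknown cointegration are allowed. When the regressors contain fresh variation and the errors have $r$ moments, the minimax length is $n^{-1/2}+(s_0\log p/n)^{1-1/r}$, up to a logarithm if $r$ is finite. A related construction removes the sparsity of the inverse Jacobian from misspecified and nonlinear models.

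*Keywords and phrases*: desparsified Lasso, honest inference, predetermined regressors, unit roots, minimax rates, estimating equations.

*JEL codes*: C12, C13, C22, C55.

## 1 Introduction

A large literature now deals with tests and confidence intervals in regressions with more parameters than observations. Belloni et al. (2014) proposed double selection, while Zhang and Zhang (2014) and van de Geer et al. (2014) removed the bias of the Lasso by means of an approximate inverse of the Gram matrix. Caner and Kock (2018) desparsified the conservative Lasso and allowed for heteroskedasticity, finitely many moments and hypotheses on a growing number of coefficients.

This work rests on two sparsity assumptions. The first concerns the regression coefficient. The second concerns the inverse covariance matrix $\Theta$ of the regressors and is much harder to motivate. Javanmard and Montanari (2014) showed that the second can be dropped for strictly exogenous regressors. Cai and Guo (2017) then proved that the shortest honest interval for i.i.d. Gaussian data has length of order $n^{-1/2}+s_0\log p/n$. See van de Geer (2019), Bradic et al. (2019), Voltarelli and Oliveira (2026) and Xie and Huang (2026) for further developments.

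The argument of Javanmard and Montanari conditions on the whole design. It is therefore unavailable when the regressors react to past errors, as in every autoregression, or when the model is only an approximation. The difficulty is real: Mikusheva and Sølvsten (2025) show that feedback and many regressors can make even least squares inconsistent. The dynamic literature accordingly keeps some sparsity of $\Theta$, together with stability or weak dependence (Kock and Tang, 2019; Chernozhukov et al., 2021; Adamek et al., 2023). Gao et al. (2024) allow nearly integrated regressors under structural conditions on the design. Sparsity of the inverse Hessian plays the same role in misspecified and nonlinear models (Bühlmann and van de Geer, 2015; Ning and Liu, 2017).

The work nearest to the present paper is Deshpande et al. (2023). Following Deshpande et al. (2018), they build the approximate inverse from past observations, so that the noise term is a martingale. Their bias bound for stable Gaussian vector autoregressions still grows with the $\ell_1$-norm of the rows of $\Theta$.

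We show that no inverse needs to be estimated. A simple recursion produces predetermined signs that balance the regressors along *every* sample path. This has three consequences.

First, any estimator with $\ell_1$-error $o_p(1/\sqrt{\log p})$ and vanishing prediction error can be desparsified in one pass through the data. The dependence in the regressors is unrestricted, and so is the number of coefficients in the linear combination.

Second, we obtain the minimax length of honest intervals over predetermined designs of polynomial growth that contain fresh variation in the direction of interest. With subgaussian errors it is the rate of Cai and Guo. Thus feedback, nonstationarity and collinear controls cost nothing in the rate. With $r$ moments the largest sparsity compatible with root-$n$ inference is $n^{(r-2)/(2r-2)}$, up to a logarithm.

Third, a related recursion gives root-$n$ inference for i.i.d. estimating equations with a positive definite Jacobian, with no sparsity of its inverse and no conditional mean restriction.

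Section 2 introduces the model. Section 3 constructs the signs, Section 4 contains the results on inference, and Section 5 concludes. The proofs are in the appendix.

## 2 The Model

### 2.1 Notation

For a vector $x$, $\|x\|_q$ is the $\ell_q$-norm and $\|x\|_0$ the number of non-zero entries. For $x\in\mathbb R^n$ we put $\|x\|_n=\|x\|_2/\sqrt n$. The $j$th unit vector is $e_j$. The design matrix $X$ has rows $X_t'$ and columns $X_{(j)}$, and $\hat\Sigma=X'X/n$.

Everything may depend on $n$ except the constants $k$, $r$, $c_0\le1$, $C_0\ge1$ and $\bar\kappa\geq1$ introduced below. Generic positive constants are written $c$ and $C$. Our limits hold along every sequence of data generating processes satisfying the hypotheses. They are therefore uniform over any class on which the hypotheses hold uniformly, and this is the sense in which our intervals are honest.

### 2.2 The model

We observe
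$$Y_t=X_t'\beta_0+u_t,\qquad t=1,\dots,n,\tag{1}$$
where $\beta_0\in\mathbb R^p$ has support $S_0$ of size at most $s_0\ge 1$. The target is $\alpha'\beta_0$ for a given $\alpha$ with $\|\alpha\|_2\le1$.

**Assumption 1.** *There is a filtration such that $X_t$ is $\mathcal F_{t-1}$-measurable, $u_t$ is $\mathcal F_t$-measurable and $E(u_t|\mathcal F_{t-1})=0$. Furthermore, $\max_tE|u_t|^r\le C_0^r$ for some $r>2$. The case $r=\infty$ stands for $E(e^{xu_t}|\mathcal F_{t-1})\le e^{C_0^2x^2/2}$ for all real $x$.*

**Assumption 2.** *$\|u\|_n^2-\sigma_n^2=o_p(1)$ for some non-random $\sigma_n\ge c_0$.*

Both assumptions allow conditional heteroskedasticity. Given Assumption 1, Assumption 2 holds for independent errors whose average variance is bounded away from zero.

The next assumption controls the *length* of the intervals. Let $P_t$ and $E_t$ refer to the conditional law of $X_t$ given $X_1,\dots,X_{t-k}$, for a fixed lag $k\ge1$. Put $\nu_t(d)^2=E_t(X_t'd)^2$.

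**Assumption 3.** *For at least $c_0n$ indices $t>k$, almost surely, for all $d\in\mathbb R^p$,*
$$c_0|\alpha'd|\le\nu_t(d)<\infty,\qquad P_t\big(|X_t'd|\ge c_0\nu_t(d)\big)\ge c_0 .$$

The first part asks for fresh variation in the direction of interest. For i.i.d. regressors it says that $\alpha'\Theta\alpha$ is bounded. The second part is a small-ball condition of the kind used by Simchowitz et al. (2018). By the Paley–Zygmund inequality it follows from $E_t(X_t'd)^4\le C\nu_t(d)^4$.

As an example, let $X_t$ stack the $k$ lags of $y_t=A_1y_{t-1}+\dots+A_ky_{t-k}+\varepsilon_t$, where the $A_i$ have bounded operator norm. Let the $\varepsilon_t$ be independent and centered, with covariance at least $cI$ and with all linear combinations of bounded kurtosis. Then $X_t$ is a function of $X_{t-k}$ plus $\Psi(\varepsilon_{t-1}',\dots,\varepsilon_{t-k}')'$. The matrix $\Psi^{-1}$ is block triangular with blocks $I$ and $-A_i$, so it has bounded norm. Hence Assumption 3 holds for every $\alpha$, whatever the roots and the cointegrating rank of the system.

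## 3 Desparsification

### 3.1 The Sequentially Desparsified Estimator

Let $\hat\beta$ be an initial estimator, which may use the full sample, and put $\hat u=Y-X\hat\beta$ and $\delta=\hat\beta-\beta_0$. Given signs $w\in\{-1,1\}^n$ and a number $K>0$, define
$$\hat b=\alpha'\hat\beta+\frac{w'\hat u}{K},\qquad I_n=\Big[\hat b-z_{1-\tau/2}\frac{\|\hat u\|_2}{K},\ \hat b+z_{1-\tau/2}\frac{\|\hat u\|_2}{K}\Big],\tag{2}$$
where $z_{1-\tau/2}$ is a standard normal quantile and $\tau\in(0,1)$ is fixed. Then
$$K(\hat b-\alpha'\beta_0)=w'u-R(\delta),\qquad R(d)=(X'w-K\alpha)'d.\tag{3}$$

If $w_t$ depends only on $X_1,\dots,X_t$, then $w'u$ is a martingale. Its quadratic variation is $\|u\|_2^2$ regardless of how the regressors behave. This is the idea behind the Cauchy estimator of So and Shin (1999). The problem is to make $R$ small and $K$ of order $n$ without looking ahead.

### 3.2 Constructing the Signs

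Let $\mathcal D=-\mathcal D$ be a finite set of at least two directions with $|\alpha'd|\le1$, and put $\ell=\log|\mathcal D|$. Start with $W_t(d)=1$ for $t\le0$. At time $t$ let $\mu_t$ be the probability on $\mathcal D$ proportional to $W_{t-k}$, and set
$$F_t(w,\kappa)=\int\exp\{wX_t'd-\kappa\alpha'd-(X_t'd)^2\}\,\mu_t(\mathrm dd).$$

1. Let $w_t\in\{-1,1\}$ minimize $F_t(w,0)$, with $w_t=1$ in case of a tie.
2. Let $\kappa_t$ be the largest $\kappa\in[0,\bar\kappa]$ with $F_t(w_t,\kappa)\le1+\ell/n$.
3. Put $W_t(d)=W_{t-k}(d)\exp\{w_tX_t'd-\kappa_t\alpha'd-(X_t'd)^2\}$.

Finally, $K=\sum_t\kappa_t$. Since $e^{-x^2}\cosh x\le1$, we have $F_t(w_t,0)\le1$, and hence $\kappa_t>0$.

**Theorem 1.** *(i) For every sequence $X_1,\dots,X_n$ and every $d\in\mathcal D$,*
$$|R(d)|\le\|Xd\|_2^2+(k+1)\ell.$$
*(ii) Under Assumption 3, $P(K<cn)\le ke^{-cn}$, where $c>0$ depends only on $c_0$ and $k$.*

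**Remarks.**

1. Step 1 is a variant of the hyperbolic cosine rule of Spencer (1977). Keeping a mixture of exponential bets from growing is the principle of defensive forecasting (Vovk et al., 2005). Step 2 spends the slack left by step 1 on correlation with the direction of interest. Part (ii) shows that there is enough slack, whatever the set $\mathcal D$.

2. The *coordinate directions* are $\mathcal D=\{\pm\eta e_j\}$ with $\eta=\sqrt{\ell/n}/(5\bar\kappa)$, where $\ell=\log 2p\le n$. For these, part (i) gives
$$\|X'w-K\alpha\|_\infty\le\sqrt{n\log 2p}\,\Big(\max_j\hat\Sigma_{jj}+5\bar\kappa(k+1)\Big).\tag{4}$$
This is the bound one would expect if $\Theta$ were known. Each evaluation of $F_t$ costs $O(p)$, and $F_t$ is convex in $\kappa$.

Assumption 3 cannot be replaced by a condition on the realized Gram matrix. Related lower bounds for adaptive designs are due to Lattimore (2023) and Lin et al. (2023).

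**Proposition 1.** *Let $n$ be even, $p=s_0\le n/2$ and $p\to\infty$. There is a class of processes satisfying Assumption 1 with i.i.d. $N(0,1)$ errors, over which all eigenvalues of $\hat\Sigma$ lie in $[1/10,2]$ with probability tending to one uniformly, such that every estimator $\tilde b$ has*
$$\sup P\big(|\tilde b-\beta_{0,1}|\ge\sqrt{(p-1)/n}\big)\ge1/2-o(1).$$

## 4 Inference

### 4.1 The Desparsified Lasso

**Theorem 2.** *Use the coordinate directions. Let Assumptions 1 and 2 hold, and suppose that*
$$\max_j\hat\Sigma_{jj}=O_p(1),\qquad\|X\delta\|_n=o_p(1),\qquad\|\delta\|_1=o_p(1/\sqrt{\log2p}).\tag{5}$$

*(i) $K(\hat b-\alpha'\beta_0)/\|\hat u\|_2\stackrel d\to N(0,1)$, so that $P(\alpha'\beta_0\in I_n)\to1-\tau$.*

*(ii) Under Assumption 3 the length of $I_n$ is $O_p(n^{-1/2})$.*

*(iii) Let $\hat b_i$ and $K_i$ correspond to $\alpha_1,\dots,\alpha_m$, where $m$ is unrestricted. For every $\epsilon>0$, with probability at least $1-\tau-o(1)$,*
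$$|\hat b_i-\alpha_i'\beta_0|\le(1+\epsilon)\sqrt{2\log(2m/\tau)}\,\|\hat u\|_2/K_i\quad\text{for all }i.$$

*(iv) If the $X_t$ are i.i.d. $N(0,\Theta^{-1})$ with bounded variances and $\log^2(np)=o(n)$, then, for a standard normal $Z$,*
$$K/n\ge E\min\{\bar\kappa,|Z|/\sqrt{\alpha'\Theta\alpha}\}-o_p(1).$$

Call an $n\times p$ matrix $V$ *regular* if, with probability tending to one, $\max_j\|V_{(j)}\|_n\le C$ and $\|Vd\|_n\ge c\|d_{S_0}\|_2$ whenever $\|d_{S_0^c}\|_1\le3\|d_{S_0}\|_1$. This is the usual restricted eigenvalue condition.

**Corollary 1.** *Let Assumption 1 hold with $r=\infty$, let $X$ be regular and let $p\to\infty$. Let $\hat\beta$ minimize $\|Y-X\beta\|_n^2+2\lambda_n\|\beta\|_1$, where $\lambda_n=M\sqrt{\log p/n}$ and $M$ is a large constant. If $s_0\log p=o(\sqrt n)$, then (5) holds.*

**Remarks.**

1. By Cai and Guo (2017), root-$n$ intervals do not exist even for i.i.d. Gaussian data when $s_0\log p/\sqrt n\to\infty$ and $s_0\le p^\gamma$ for some $\gamma<1/2$.

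2. In the setting of Caner and Kock (2018) with $r\ge4$, their Theorem 1 yields (5) for the conservative Lasso when $s_0p^{4/r}=o(\sqrt n)$ and their constant $M$ grows slowly. Their restrictions on the sparsity of $\Theta$ and of $\alpha$ are thus not needed for honest coverage. Our bound on the length uses Assumption 3, which their conditions do not imply.

3. Part (iv) bounds the price of using signs. Under homoskedasticity and for large $\bar\kappa$, $I_n$ is at most about $\sqrt{\pi/2}\approx1.25$ times as long as the infeasible interval based on the true $\Theta$.

### 4.2 Uniform Convergence over Unrestricted Regressors

We now drop the restricted eigenvalue condition and the bound on $\hat\Sigma_{jj}$. For $B\ge1$ put
$$\mathcal B=\{\beta:\|\beta\|_0\le s_0,\ \|\beta\|_\infty\le B\},\qquad H=s_0\log(2npB).$$
Let $\hat\beta$ be a least squares estimator over $\mathcal B$. Let $\mathcal G$ be the grid of $2s_0$-sparse vectors whose entries lie in $[-2B,2B]$ and are multiples of $1/(2s_0Bn)$. We use $\mathcal D=\{d\in\mathcal G:|\alpha'd|\le1\}$.

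**Theorem 3.** *Let Assumption 1 hold, $\beta_0\in\mathcal B$, $H=o(n)$ and $P(\max_t\|X_t\|_\infty>B)\to0$.*

*(i) Under Assumption 3,*
$$\hat b-\alpha'\beta_0=O_p\Big(n^{-1/2}+(H/n)^{1-1/r}\Big).$$

*(ii) Let Assumption 2 hold and $H=o(n^{(r-2)/(2r-2)})$, the exponent being $1/2$ for $r=\infty$. Replace $I_n$ by $\mathbb R$ when $K<\sqrt{nH}$. Then $\liminf P(\alpha'\beta_0\in I_n)\ge1-\tau$. If Assumption 3 also holds, then $K(\hat b-\alpha'\beta_0)/\|\hat u\|_2\stackrel d\to N(0,1)$ and the length of $I_n$ is $O_p(n^{-1/2})$.*

The bound $B$ enters only through its logarithm and may be any power of $np$. Trends and unit roots of any fixed order are therefore allowed. By part (i), an interval around $\hat b$ whose length is a large multiple of the stated rate is honest. The next theorem shows that this length can hardly be reduced.

**Theorem 4.** *Let $p>n\ge4$, $s_0\ge2$, $s_0\log p\le n$, $B\ge n$, $\alpha=e_1$ and $2<r\le\infty$. There is a class of laws with independent observations, $\|X_t\|_\infty\le1$ and $\beta_0\in\mathcal B$, satisfying Assumptions 1–3 with $k=1$ and universal constants, over which every estimator $\tilde b$ has*
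$$\sup P\Big(|\tilde b-\beta_{0,1}|\ge c\Big[\frac1{\sqrt n}+\frac{s_0}n\log_+\frac p{s_0^2}+\Big(\frac{s_0}n\Big)^{1-1/r}\Big]\Big)\ge\frac14 .$$

**Remarks.**

1. Let $B$ be a power of $p$ and $s_0\le p^\gamma$ with $\gamma<1/2$. For $r=\infty$ the two theorems give the minimax rate $n^{-1/2}+s_0\log p/n$.

2. For finite $r$ they differ by at most the factor $(\log p)^{1-1/r}$. With four moments, for example, the sparsity threshold is $n^{1/3}$ up to a logarithm.

3. The procedure of Theorem 3 enumerates supports and does not run in polynomial time.

### 4.3 Integrated Regressors in Polynomial Time

For regressors that are at most integrated of order one, enumeration can be avoided at the price of stronger sparsity. Put $X_0=0$, $V_t=X_t-X_{t-1}$ and $L=\log(np)$. Let $\hat\beta$ solve the linear program
$$\min\|\beta\|_1\quad\text{subject to}\quad\|V'(Y-X\beta)/n\|_\infty\le\lambda_n=M\sqrt{L/n}.$$
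This is the Dantzig selector of Candès and Tao (2007), with differences as instruments for levels as in Arellano and Bover (1995).

Cut the sample into consecutive blocks of length $N$, the last possibly shorter. A tilde denotes subtraction of the mean over the *preceding* block, taken to be zero for the first block. For $t$ in block $i$ define
$$X_t^+=(\tilde X_t'/\sqrt N,\ \sqrt{n/N}\,e_i')',\qquad\alpha^+=(\alpha'/\sqrt N,\ 0)'.$$
Obtain $w$ and $K$ from $X^+$, $\alpha^+$ and the coordinate directions, and use $\hat u=\tilde Y-\tilde X\hat\beta$ in (2).

**Theorem 5.** *Let Assumptions 1 and 2 hold with $r=\infty$. Suppose that $V$ is regular, $M$ is large, $\max_j\|\tilde X_{(j)}\|_n^2=O_p(N)$, $\sqrt{nL}=o(N)$ and $N=o(n/(s_0L)^2)$. Then*
$$K(\hat b-\alpha'\beta_0)/\|\hat u\|_2\stackrel d\to N(0,1).$$
*If Assumption 3 holds for $(X_t',1)'$ and $(\alpha',0)'$, the length of $I_n$ is $O_p(n^{-1/2})$.*

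A suitable $N$ exists when $s_0L^{5/4}=o(n^{1/4})$. The condition on $\tilde X$ says that the regressors move by order $\sqrt N$ at most over $N$ periods. One need not know which regressors are integrated, and the cointegrating vectors need not be sparse.

### 4.4 Misspecified and Nonlinear Models

If only $E(X_tu_t)=0$ is known, signs are not valid instruments. The sequential idea still applies with linear instruments. Let $\psi_t:\mathbb R^p\to\mathbb R^p$ be i.i.d. continuously differentiable random functions with $E\psi_t(\beta_0)=0$. Put $J_t(\beta)=-\partial\psi_t(\beta)/\partial\beta'$, $G(\beta)=EJ_t(\beta)$ and $G=G(\beta_0)$.

**Assumption 4.** *For some finite $r>2$, all unit vectors $v,v_1$ and all $\|\beta-\beta_0\|_2\le c_0$:*

*a) $v'Gv\ge c_0$ and $|v'(G(\beta)-G)v_1|\le C_0\|\beta-\beta_0\|_2$;*

*b) $E(v'\psi_t(\beta_0))^2\ge c_0$, $E|v'\psi_t(\beta_0)|^r\le C_0$ and $E(v'J_t(\beta)v_1)^2\le C_0$.*

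Under standard moment and eigenvalue conditions this covers the best linear predictor and misspecified logistic regression. The matrix $G$ need not be symmetric.

Let $\|\alpha\|_2=1$, $\Pi=I-\alpha\alpha'$, $\eta=\sqrt{\log(2p)/n}$ and $\Lambda>0$. Let $\hat\beta$ come from an independent subsample. Starting from the uniform law $\pi_1$ on $\{\pm e_j\}$, define
$$v_t=\alpha-\Lambda\Pi\sum_d\pi_t(d)d,\qquad g_t=\Pi J_t(\hat\beta)'v_t,\qquad\pi_{t+1}(d)\propto\pi_t(d)e^{\eta g_t'd-\eta^2(g_t'd)^2/6}.$$
This is an exponentiated gradient recursion (Kivinen and Warmuth, 1997; Nemirovski et al., 2009). Set
$$K=\sum_tv_t'J_t(\hat\beta)\alpha,\qquad\hat b=\alpha'\hat\beta+K^{-1}\sum_tv_t'\psi_t(\hat\beta),$$
and let $\mathcal V=\{\alpha-\Pi\gamma:\|\gamma\|_1\le\Lambda\}$.

**Theorem 6.** *Let Assumption 4 hold, $\Lambda\eta\to0$, $\sqrt n\|\delta\|_1=o_p(\Lambda)$ and $\sqrt n\|\delta\|_2^2=o_p(1)$. Then there is a non-random vector $\varphi$ with $c\le\|\varphi\|_2\le C$ such that*
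$$\sqrt n(\hat b-\alpha'\beta_0)=\frac1{\sqrt n}\sum_t\varphi'\psi_t(\beta_0)+o_p(1),\qquad\frac{K(\hat b-\alpha'\beta_0)}{\{\sum_t(v_t'\psi_t(\hat\beta))^2\}^{1/2}}\stackrel d\to N(0,1).$$
*If the $\ell_2$-distance from $v^\circ=(G')^{-1}\alpha/\alpha'G^{-1}\alpha$ to $\mathcal V$ tends to zero, one may take $\varphi'=\alpha'G^{-1}$. If $\operatorname{Var}\psi_t(\beta_0)=\sigma^2G$, the asymptotic variance never exceeds $\sigma^2\alpha'G^{-1}\alpha$.*

Suppose that $\epsilon_n=s_0\log(2p)/\sqrt n\to0$ and that $\hat\beta$ attains the usual Lasso rates on a subsample of size $\sqrt{\epsilon_n}\,n$. Then the conditions hold with $\Lambda=\sqrt{\epsilon_n}/\eta$. Sparsity of $\beta_0$ alone therefore suffices. The classical influence function is recovered when $v^\circ$ happens to have $o(\Lambda^2)$ non-zero entries.

## 5 Conclusion

Honest root-$n$ inference in a sparse regression does not require a sparse inverse covariance matrix, strict exogeneity or stationarity. Fresh variation in the direction of interest is enough, and the admissible sparsity is then determined by the tails of the errors.

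Three questions remain open. The bounds for finite $r$ differ by a logarithm. For dependent data we obtain the optimal rate but not an efficient constant. We also do not know whether the threshold of Theorem 3 can be reached in polynomial time for integrated regressors. Finite sample performance has not been examined here.

## Appendix

### Appendix A – auxiliary lemmas

In the first two lemmas $\mu$ is a probability on a finite set of directions $d$, and $x\in\mathbb R^p$. Write
$$h=x'd,\qquad a=\alpha'd,\qquad\bar h=\min(|h|,1),\qquad f(h)=e^{-h^2}\sinh h.$$
Let $F(w,\kappa)=\int e^{wh-\kappa a-h^2}\mathrm d\mu$, and let $w\in\{-1,1\}$ minimize $F(w,0)$.

**Lemma A.1.** *We have $|f(h)|\le\bar h$ and $|f(h)-h|\le|h|\bar h^2$. If $\kappa\ge0$ and $\kappa|a|\le1$ on the support of $\mu$, then*
$$F(w,\kappa)\le1-U+\kappa\Big|\int a\,\mathrm d\mu\Big|+25\kappa^2\int a^2\mathrm d\mu,\qquad U=\Big|\int f(h)\,\mathrm d\mu\Big|+\frac16\int\bar h^2\mathrm d\mu .$$

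*Proof.* The bounds on $f$ follow from $|h|\le|\sinh h|\le\bar he^{h^2/2}$ and $1-e^{-h^2}\le\bar h^2$.

Put $g=1-e^{-h^2}\cosh h$, so that $e^{wh-h^2}=1-g+wf$. The minimizing sign therefore gives $w\int f\,\mathrm d\mu=-|\int f\,\mathrm d\mu|$. Since $1\le\cosh h\le e^{h^2/2}$, we have $\bar h^2/3\le g\le\bar h^2$, and so $|wf-g|\le2\bar h$.

The number $y=e^{-\kappa a}-1$ satisfies $y\le-\kappa a+\kappa^2a^2$ and $|y|\le2\kappa|a|$. Hence
$$(1-g+wf)(1+y)\le1-\bar h^2/3+wf-\kappa a+\kappa^2a^2+4\kappa|a|\bar h .$$
Use $4\kappa|a|\bar h\le\bar h^2/6+24\kappa^2a^2$ and integrate. ∎

**Lemma A.2.** *Let $\mu$ be non-random with $|a|\le1$ on its support. Let $x$ be random with $\nu(d)^2=E(x'd)^2<\infty$. Suppose that $\nu(d)\ge c_0|\alpha'd|$ and $P(|x'd|\ge c_0\nu(d))\ge c_0$ for all $d\in\mathbb R^p$. Then $P(F(w,\kappa_*)\le1)\ge c_0/2$ for $\kappa_*=c_0^6/2500$.*

*Proof.* Put
$$A=\max\Big\{\Big|\int a\,\mathrm d\mu\Big|,\int a^2\mathrm d\mu\Big\},\qquad\Gamma=\int\min(\nu^2,1)\,\mathrm d\mu.$$
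By Lemma A.1, $F(w,\kappa_*)\le1-U+26\kappa_*A$. It suffices to show that $P(U\ge c_0^6A/96)\ge c_0/2$.

*Case 1: $\Gamma\ge c_0^3A/8$.* The variable $Q=\int\min(\nu^2,1)1\{|h|\ge c_0\nu\}\,\mathrm d\mu$ lies in $[0,\Gamma]$ and has mean at least $c_0\Gamma$. Thus $Q\ge c_0\Gamma/2$ with probability at least $c_0/2$. On that event $U\ge c_0^2Q/6\ge c_0^6A/96$.

*Case 2: $\Gamma<c_0^3A/8$.* Since $\Gamma\ge c_0^2\int a^2\mathrm d\mu$, we must have $A=|\int a\,\mathrm d\mu|$. Let $\bar d=\int_{\{\nu\le1\}}d\,\mathrm d\mu$. As $\mu(\nu>1)\le\Gamma\le A/2$, we get $|\alpha'\bar d|\ge A/2$. The hypotheses, applied to $\bar d$, give
$$P(|x'\bar d|\ge c_0^2A/2)\ge c_0.$$
Using $|f(h)-h|\le h^2$ on $\{\nu\le1\}$ and $|f|\le1$ elsewhere,
$$E\Big|\int f(h)\,\mathrm d\mu-x'\bar d\Big|\le\Gamma<c_0^3A/8 .$$
By Markov's inequality this difference exceeds $c_0^2A/4$ with probability at most $c_0/2$. Hence $P(U\ge c_0^2A/4)\ge c_0/2$. ∎

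We shall use the inequality of Delyon (2009),
$$e^{x-x^2/6}\le1+x+x^2/3,\qquad x\in\mathbb R.\tag{A.1}$$
It holds because the difference of the logarithms of the two sides vanishes at zero and has derivative $x^3/\{9(1+x+x^2/3)\}$.

**Lemma A.3.** *Let Assumptions 1 and 2 hold, and let $w,w^{(1)},\dots,w^{(m)}$ be sign vectors whose $t$th entries are $\mathcal F_{t-1}$-measurable. Then $w'u/(\sigma_n\sqrt n)\stackrel d\to N(0,1)$. Moreover, with $z=\sqrt{2\log(2m/\tau)}$ and any $\epsilon>0$,*
$$P\big(\max_i|w^{(i)\prime}u|>(1+\epsilon)z\sigma_n\sqrt n\big)\le\tau+o(1).$$

*Proof.* By McLeish (1974, Theorem 2.3), a sum of martingale differences $\xi_t$ is asymptotically standard normal if $E\max_t\xi_t^2\to0$ and $\sum_t\xi_t^2\stackrel p\to1$. For $\xi_t=w_tu_t/(\sigma_n\sqrt n)$ the first condition follows from $r>2$ and the second from Assumption 2.

Next, let $Q=\frac13\sum_tu_t^2+\frac23\sum_tE(u_t^2|\mathcal F_{t-1})$. The weak law for uniformly integrable martingale differences gives $Q/(n\sigma_n^2)\stackrel p\to1$. By (A.1) and iterated conditioning, $E\exp(\pm xw^{(i)\prime}u-x^2Q/2)\le1$ for $x>0$. Hence, with probability at least $1-\tau$,
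$$\max_i|w^{(i)\prime}u|\le xQ/2+z^2/(2x).$$
Take $x=z/(\sigma_n\sqrt n)$. ∎

**Lemma A.4.** *Let Assumption 1 hold with $r=\infty$, and let $V$ be regular with $\mathcal F_{t-1}$-measurable rows. If $L\ge\log p$ and $L\to\infty$, then $\|V'u/n\|_\infty\le C\sqrt{L/n}$ with probability tending to one.*

*Proof.* The variables $\exp(\pm xV_{(j)}'u-C_0^2x^2\|V_{(j)}\|_2^2/2)$ have mean at most one. They are therefore all below $e^{2L}$ with probability at least $1-2e^{-L}$. Take $x=\sqrt{L/n}$. ∎

**Lemma A.5.** *In the setting of Section 4.2, let $n\geq 2$ and $\max_t\|X_t\|_\infty\le B$. Let $\Phi$ be a linear functional with $|\Phi(v)|\le C_1nB\|v\|_1$ for all $v$. If $|\Phi(d)|\le\|Xd\|_2^2+C_1H$ on $\mathcal D$, then for all $\delta\in\mathcal B-\mathcal B$,*
$$|\Phi(\delta)|\le(4+3C_1)\big(H+\sqrt H\|X\delta\|_2+2H|\alpha'\delta|\big).$$
*If the hypothesis holds on all of $\mathcal G$, the term in $|\alpha'\delta|$ may be omitted.*

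*Proof.* Let $1/\lambda=1+\|X\delta\|_2/\sqrt H+2|\alpha'\delta|$. Round the entries of $\lambda\delta$ towards zero to obtain $d\in\mathcal G$ with $\|d-\lambda\delta\|_1\le1/(Bn)$. Then $|\alpha'd|\le1/2+1/n\le1$ and $\|Xd\|_2\le\sqrt H+1\le2\sqrt H$. Thus $\lambda|\Phi(\delta)|\le4H+C_1H+C_1$. For the last claim, omit $2|\alpha'\delta|$ from the definition of $\lambda$. ∎

### Appendix B – proofs of the main theorems

**Proof of Theorem 1.** (i) By steps 2 and 3,
$$\sum_dW_t(d)\le e^{\ell/n}\sum_dW_{t-k}(d).$$
Consider a residue class modulo $k$ containing $n_i$ indices, and let $t_i$ be the last of them. Then $\log W_{t_i}(d)\le\ell+n_i\ell/n$. Summing over the classes gives $R(d)-\|Xd\|_2^2\le(k+1)\ell$. The same holds for $-d$.

(ii) The measure $\mu_t$ is a function of $X_1,\dots,X_{t-k}$. Lemma A.2 gives $P_t(\kappa_t\ge\kappa_*)\ge c_0/2$ for at least $c_0n$ indices. Within each residue class the variables $1\{\kappa_t\ge\kappa_*\}-P_t(\kappa_t\ge\kappa_*)$, $t>k$, are martingale differences bounded by one. By Azuma's inequality, each of the $k$ sums is at least $-c_0^2n/(4k)$ except with probability $\exp\{-c_0^4n/(32k^2)\}$. Outside these events $K\ge\kappa_*c_0^2n/4$. ∎

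**Proof of Theorem 2.** By (4) and (5), $|R(\delta)|=o_p(\sqrt n)$, with a bound that does not depend on $\alpha$. Also $|\|\hat u\|_n-\|u\|_n|\le\|X\delta\|_n=o_p(1)$. Parts (i) and (iii) now follow from (3) and Lemma A.3, and part (ii) from Theorem 1(ii).

For (iv), let $\bar d_t$ be the mean of $\mu_t$. With probability tending to one, $\eta\max_t\|X_t\|_\infty\le1/6$. Then $|f(h)-h|\le\bar h^2/6$, so $U\ge|X_t'\bar d_t|$ in Lemma A.1. Since $25\bar\kappa^2\eta^2=\ell/n$, that lemma gives
$$\kappa_t\ge\min\{\bar\kappa,\ |X_t'\bar d_t|/|\alpha'\bar d_t|\},$$
where the ratio is infinite if its denominator vanishes. Otherwise, given the past regressors, $X_t'\bar d_t/\alpha'\bar d_t$ is centered normal. By the Cauchy–Schwarz inequality its variance is at least $1/\alpha'\Theta\alpha$. The weak law for bounded martingale differences completes the proof. ∎

**Proof of Corollary 1.** By Lemma A.4, $\|X'u/n\|_\infty\le\lambda_n/2$ with probability tending to one. The minimizing property of $\hat\beta$ then gives
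$$\|X\delta\|_n^2+\lambda_n\|\delta_{S_0^c}\|_1\le3\lambda_n\|\delta_{S_0}\|_1.$$
Regularity yields $\|X\delta\|_n=O_p(\lambda_n\sqrt{s_0})$ and $\|\delta\|_1=O_p(\lambda_ns_0)$. ∎

**Proof of Theorem 3.** We have $\log|\mathcal G|\le2s_0\log\{p(8s_0B^2n+1)\}\le CH$. We work on the event $\max_t\|X_t\|_\infty\le B$.

*Step 1: the prediction error.* For finite $r$ put $T=(n/H)^{1/r}$ and
$$u_t^*=u_t1\{|u_t|\le T\}-E(u_t1\{|u_t|\le T\}\,|\,\mathcal F_{t-1}).$$
Then $E\|u-u^*\|_2^2\le C_0^rnT^{2-r}=C_0^rHT^2$. For $r=\infty$ put $T=C_0$ and $u^*=u$.

Let $\Phi(d)=u^{*\prime}Xd/T$. By Hoeffding's lemma, or by assumption when $r=\infty$, $\exp\{\Phi(d)-\|Xd\|_2^2/2\}$ has mean at most one. By a union bound, with probability at least $1-e^{-H}$,
$$|\Phi(d)|\le\|Xd\|_2^2+CH\quad\text{for all }d\in\mathcal G.$$
Moreover $|\Phi(v)|\le B\|v\|_1\|u^*\|_1/T$, and $\|u^*\|_1/T=O_p(n)$. Lemma A.5 gives
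$$|u^{*\prime}X\delta|\le O_p(T)\,(H+\sqrt H\|X\delta\|_2).$$
The least squares property is
$$\|X\delta\|_2^2\le2u^{*\prime}X\delta+2\|u-u^*\|_2\|X\delta\|_2.$$
Together these imply $\|X\delta\|_2=O_p(T\sqrt H)$. In particular $\|X\delta\|_n=o_p(1)$, since $H=o(n)$ and $r>2$.

*Step 2: the remainder.* We have $|R(v)|\le(1+\bar\kappa)nB\|v\|_1$. Theorem 1(i) and Lemma A.5 give
$$|R(\delta)|\le C(H+\sqrt H\|X\delta\|_2+H|\alpha'\delta|).$$
By the definition of $R$,
$$K|\alpha'\delta|\le\sqrt n\|X\delta\|_2+|R(\delta)|.$$
Suppose that $K\ge\sqrt{nH}$. Then $CH\le K/2$ for large $n$, and the last two displays give $|\alpha'\delta|\le C(1+\|X\delta\|_2/\sqrt H)$. Consequently
$$|R(\delta)|\,1\{K\ge\sqrt{nH}\}=O_p(TH)=O_p\big(n(H/n)^{1-1/r}\big).\tag{A.2}$$

*Step 3: conclusion.* Under Assumption 3, $K\ge cn\ge\sqrt{nH}$ with probability tending to one. Since $E(w'u)^2\le C_0^2n$, part (i) follows from (3) and (A.2). The growth condition in (ii) says that (A.2) is $o_p(\sqrt n)$. Part (ii) then follows from (3), Lemma A.3 and $\|\hat u\|_n-\sigma_n=o_p(1)$. ∎

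**Proof of Theorem 5.** By Lemma A.4, $\beta_0$ is feasible in the linear program with probability tending to one. Then $\|\delta_{S_0^c}\|_1\le\|\delta_{S_0}\|_1$ and $\|V'X\delta/n\|_\infty\le2\lambda_n$.

With $x_t=X_t'\delta$ and $x_0=0$, we have $2\sum_t(x_t-x_{t-1})x_t=x_n^2+\sum_t(x_t-x_{t-1})^2$. Therefore
$$\|V\delta\|_n^2\le2\delta'V'X\delta/n\le4\lambda_n\|\delta\|_1.$$
Regularity of $V$ gives $\|\delta\|_1=O_p(s_0\sqrt{L/n})$.

Let $\omega_i$ be the sum of the signs and $\bar u_i$ the mean error in block $i$. The columns of $X^+$ have $\|\cdot\|_n$-norm $O_p(1)$ uniformly, so (4) yields
$$\|\tilde X'w-K\alpha\|_\infty=O_p(\sqrt{NnL}),\qquad\max_i|\omega_i|=O_p(\sqrt{NL}).$$
Now
$$K(\hat b-\alpha'\beta_0)=w'u-\sum_{i\ge2}\omega_i\bar u_{i-1}-(\tilde X'w-K\alpha)'\delta .$$
Since $E\bar u_{i-1}^2\le C_0^2/N$, the second term is $O_p(n\sqrt L/N)$. The third is $O_p(\sqrt Ns_0L)$. Both are $o_p(\sqrt n)$. Also $\|\hat u-u\|_n=O_p(N^{-1/2}+\sqrt N\|\delta\|_1)=o_p(1)$, so Lemma A.3 gives the limit.

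Finally, suppose that $t$ is not among the first $k$ indices of its block. For $d^+=(d',\vartheta')'$, the variable $X_t^{+\prime}d^+$ equals $X_t'd/\sqrt N$ plus a function of $X_1,\dots,X_{t-k}$, and $\alpha^{+\prime}d^+=\alpha'd/\sqrt N$. The sequences $X^+$ and $X$ generate the same $\sigma$-fields. Hence Assumption 3 carries over to $X^+$ and $\alpha^+$ with $c_0/2$ in place of $c_0$, and Theorem 1(ii) applies. ∎

**Proof of Theorem 6.** By conditioning we may treat $\hat\beta$ as non-random, with $\sqrt n\|\delta\|_1=o(\Lambda)$ and $\sqrt n\|\delta\|_2^2=o(1)$. Write $J_t=J_t(\hat\beta)$ and $Q=\sum_tE\|v_t\|_2^2<\infty$. Note that $v_t$ is independent of $\psi_t$.

*Step 1: a regret bound.* Let $q_t$ be the mean of $\pi_t$. By (A.1), the normalizing constant in the $t$th update is at most
$$\exp\Big\{\eta g_t'q_t+\frac{\eta^2}3\sum_d\pi_t(d)(g_t'd)^2\Big\}.$$
Since $\pi_{n+1}(d)\le1$, every $d\in\{\pm e_j\}$ satisfies
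$$\sum_tg_t'(d-q_t)\le\frac{\log2p}\eta+\frac\eta6\sum_t(g_t'd)^2+\frac\eta3\sum_t\sum_{d_1}\pi_t(d_1)(g_t'd_1)^2 .$$
Every $v\in\mathcal V$ equals $\alpha-\Lambda\Pi q$ for an average $q$ of such $d$, and $\Lambda g_t'(q-q_t)=v_t'J_t(v_t-v)$. By Assumption 4b), the conditional mean of $(g_t'd)^2$ given the past is at most $C_0\|v_t\|_2^2$. Thus for each non-random $v\in\mathcal V$ there is a variable $\rho(v)\ge0$ with
$$\sum_tv_t'J_t(v_t-v)\le\rho(v),\qquad E\rho(v)\le\Lambda\eta(n+C_0Q).\tag{A.3}$$
Taking expectations at $v=\alpha$ gives $c_0Q/2\le C\sqrt{nQ}+o(n+Q)$. Hence $Q=O(n)$, and $E\rho(v)=o(n)$ uniformly in $v$.

*Step 2: the limit of the instruments.* The form $(v,v_1)\mapsto v'Gv_1$ is coercive and $\mathcal V$ is closed and convex. By the Lions–Stampacchia theorem there is a $v_*\in\mathcal V$ with $v_*'G(v-v_*)\ge0$ for all $v\in\mathcal V$. Taking $v=\alpha$ and using $\alpha'v_*=1$ shows that
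$$1\le\|v_*\|_2\le C,\qquad c_0\le v_*'Gv_*\le v_*'G\alpha\le C.$$
By (A.3) at $v=v_*$ and Assumption 4a),
$$c_0\sum_tE\|v_t-v_*\|_2^2\le\sum_tE\,v_t'G(v_t-v_*)\le E\rho(v_*)+Cn\|\delta\|_2=o(n).\tag{A.4}$$

*Step 3: the expansion.* Put
$$r_t=\psi_t(\hat\beta)-\psi_t(\beta_0)+J_t\delta=\int_0^1\{J_t-J_t(\beta_0+x\delta)\}\delta\,\mathrm dx.$$
Then
$$K(\hat b-\alpha'\beta_0)=\sum_tv_t'\psi_t(\beta_0)-\sum_tg_t'\delta+\sum_tv_t'r_t .$$
For unit $v$ we have $|Ev'r_t|\le C\|\delta\|_2^2$ and $E(v'r_t)^2\le C\|\delta\|_2^2$. The last sum is therefore $O_p(n\|\delta\|_2^2+\sqrt n\|\delta\|_2)=o_p(\sqrt n)$.

For the middle sum, with $\delta\neq0$, apply (A.3) to $v^\pm=\alpha\mp\Lambda\Pi\delta/\|\delta\|_1$. This gives
$$\frac\Lambda{\|\delta\|_1}\Big|\sum_tg_t'\delta\Big|\le\rho(v^+)+\rho(v^-)+\Big|\sum_tv_t'J_t(v_t-\alpha)\Big|=O_p(n).$$
So the middle sum is $o_p(\sqrt n)$ as well.

By (A.4), replacing $v_t$ by $v_*$ in the first sum changes it by a martingale of variance $o(n)$. Also by (A.4), $K/n=v_*'G\alpha+o_p(1)$ and
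$$\sum_tE\{v_t'\psi_t(\hat\beta)-v_*'\psi_t(\beta_0)\}^2=o(n).$$
The two limits follow with $\varphi=v_*/v_*'G\alpha$ from Lyapunov's theorem and the weak law of large numbers.

*Step 4: the variance.* The row vector $v^{\circ\prime}G$ is proportional to $\alpha'$, and $\alpha'(v_*-v^\circ)=0$. Hence, for all $v\in\mathcal V$,
$$c_0\|v_*-v^\circ\|_2^2\le v_*'G(v_*-v^\circ)\le v_*'G(v-v^\circ)\le C\|v-v^\circ\|_2.$$
Since $v^\circ/v^{\circ\prime}G\alpha=(G')^{-1}\alpha$, this proves the claim about $\varphi$. If $\operatorname{Var}\psi_t(\beta_0)=\sigma^2G$, the variance is
$$\sigma^2\frac{v_*'Gv_*}{(v_*'G\alpha)^2}\le\frac{\sigma^2}{v_*'Gv_*}\le\sigma^2\alpha'G^{-1}\alpha,$$
by the Cauchy–Schwarz inequality and $\alpha'v_*=1$. ∎

### Appendix C – lower bounds

**Proof of Theorem 4.** Suppose that a law with $\beta_{0,1}=0$ is within total variation $1/2$ of a mixture of laws with $\beta_{0,1}=\theta$. Then every estimator errs by at least $|\theta|/2$ with probability at least $1/4$ under one of these laws. It suffices to give such a pair for each of the three terms.

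In every construction the non-zero entries of $X_t$ are signs in non-random positions, the first being $D_t=X_{t,1}$. Their density with respect to the uniform law lies in $[1/2,3/2]$. Assumption 3 follows from the Khintchine and Paley–Zygmund inequalities.

*First term.* Let $X_t=D_te_1$ and $Y_t\in\{-1,1\}$ with $E(Y_t|X_t)=\theta D_t$. The $\chi^2$-divergence of $\theta=1/(2\sqrt n)$ from $\theta=0$ is $(1+1/(4n))^n-1<1$.

*Second term.* We plant correlations as in Cai and Guo (2017). Assume $p\ge16s_0^2$, since otherwise this term is at most a multiple of the third. Split the sample into $s_0-1$ groups of at most $N\le4n/s_0$ observations. Give each group its own $m=\lfloor(p-1)/(s_0-1)\rfloor\ge p/(2s_0)$ controls. These are signs $\zeta_1,\dots,\zeta_m$ within the group and zero elsewhere.

Under the null, $(D,\zeta,Y)$ is a uniform sign vector. Let $\rho^2=s_0\log(p/s_0^2)/(16n)\le1/16$. Under the alternative each group draws an index $j$ uniformly, and its observations have density
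$$(1+\rho D\zeta_j)\{1+Y(\rho\zeta_j-\rho^2D)\}=1+\rho\zeta_j\{D+(1-\rho^2)Y\}.$$
Here $\beta_0$ is $s_0$-sparse, $\theta=-\rho^2$, and the errors are bounded with variance at least $1/2$. Under the null, two such densities have inner product $1$ for different indices and at most $1+2\rho^2$ for equal indices. Hence
$$1+\chi^2\le(1+e^{2\rho^2N}/m)^{s_0}\le\exp(2s_0/\sqrt p)<2 .$$

*Third term.* Here the coefficients imitate outliers. Put $\epsilon=(s_0-1)/(4n)$ and $T=\epsilon^{-1/r}\le B$. Draw i.i.d. $\iota_t\in\{0,1,-1\}$ with $P(\iota_t=1)=P(\iota_t=-1)=\epsilon/2$. Given $\iota$, let
$$X_t=D_te_1+\zeta_te_{t+1},\qquad\beta_{0,1}=-\epsilon T/2,\qquad\beta_{0,t+1}=T\iota_t,$$
where the signs $(D_t,\zeta_t)$ have density $1+\iota_tD_t\zeta_t/2$ and the errors are independent uniform signs.

Under the mixture over $\iota$ the observations are independent, $(D_t,\zeta_t)$ is uniform, and $E(\iota_t|X_t)=\epsilon D_t\zeta_t/2$. Therefore
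$$E(Y_t|X_t)=-\epsilon TD_t/2+T\zeta_t\,\epsilon D_t\zeta_t/2=0 .$$
Moreover $EY_t^2\ge1$, and the $L_r$-norm of $Y_t$ is at most $3$. The mixture is thus itself a law in the class, with $\beta_0=0$ and $u_t=Y_t$, and we take it as the null.

For the alternative, condition the prior on $\|\iota\|_0\le s_0-1$. By Markov's inequality this changes the mixture by at most $1/4$ in total variation. Finally, $|\theta|=\epsilon^{1-1/r}/2$. ∎

**Proof of Proposition 1.** Put $q=p-1$ and $N=n/2$. For a sign $\varsigma$ and $g\in\mathbb R^q$, let
$$\beta_0=(-\varsigma\sqrt{q/n},\ g'/\sqrt N)'.$$
In the first half of the sample the first regressor is zero, and the others form a fixed matrix $Z$ with $Z'Z=NI_q$. Let $u^{(1)}$ collect the errors of this half and put $g_1=Z'u^{(1)}/\sqrt N$. In the second half let
$$X_t=(1,\gamma')',\qquad\gamma=\varsigma\sqrt{2q}\,\frac{g-g_1}{\|g-g_1\|_2^2}.$$
These regressors are predetermined.

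Give $g$ the prior $N(0,I_q)$. The responses in the first half are $Z(g+g_1)/\sqrt N+(I-ZZ'/N)u^{(1)}$. In the second half they are $\gamma'(g+g_1)/(2\sqrt N)+u_t$. The vector $g-g_1$ is symmetric and independent of $g+g_1$, of $(I-ZZ'/N)u^{(1)}$ and of the later errors. The law of the data therefore does not depend on $\varsigma$.

Now restrict the prior to $|\|g\|_2^2/q-1|\le q^{-1/4}$, which changes it by $o(1)$ in total variation. On this set $\|\gamma\|_2\to1$ in probability, uniformly. The extreme eigenvalues of $\hat\Sigma$ then converge to $(3\pm\sqrt5)/4$. The two values of $\beta_{0,1}$ are $2\sqrt{q/n}$ apart, which proves the claim. ∎
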